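\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{setspace}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\ICR}{{\rm ICR}}
\newcommand{\BR}{{\rm br}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Cont}{\mathsf{Cont}}

\begin{document}\onehalfspacing
\title{The Size of Strategic Type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gossner and Veiel show that the interim correlated rationalizability hierarchies of a finite game are generated by a finite automaton. We determine how large this automaton can be. With at most $n$ actions per player, the smallest automaton has $2^{2^{n\log n+O(n)}}$ states in the worst case, and the worst-case number of continuation sets is one exponential higher. The upper bounds do not depend on the number of states of nature, and the automaton can be computed from the payoffs. The matching lower bounds already hold with two players and two states of nature, on an open set of payoffs.
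\end{abstract}

\section{Introduction}

In a game of incomplete information, the actions that a player can rationalize depend on her whole hierarchy of beliefs. Once the game is fixed, most of this information is irrelevant. \cite{GV} identify the part that matters. The smallest representation of information that determines iterated best replies, their Strategic Type Space (STS), consists of the hierarchies of interim correlated rationalizability (ICR). Their main theorem says that a finite automaton generates these hierarchies. Its states are the \emph{continuation sets}, that is, the sets of tails that can follow a finite hierarchy.

How much this simplifies the description of information depends on the size of the automaton. The automata in their examples have two and four states. For general games they state no bound, and their argument takes the collection of limit ICR sets as given instead of computing it from the payoffs.

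Our main result determines the worst-case size. Fix at least two players and at least two states of nature, and allow each player at most $n$ actions. The largest number of states needed by an automaton for the STS, and the largest number of continuation sets, are respectively
$$
2^{2^{n\log n+O(n)}}
\qquad\text{and}\qquad
2^{2^{2^{n\log n+O(n)}}},
$$
where logarithms are in base two. Both the height of each tower and the leading term of its top exponent are exact. The lower bounds hold on an open set of payoffs, so they do not come from ties.

The upper bound follows from running the recursion of Gossner and Veiel on finite hierarchies. Most of our work concerns the lower bound. In the Email game of \cite{rubinstein1989electronic}, the round at which one action is deleted passes from each type to the next. We build games in which $m=n-O(\sqrt n)$ deletion times travel together and can be permuted on the way. Their order serves as an address in a memory of at least $m!$ bits. This memory records the distance between two deletions, which may be doubly exponential, and then cycles with a period set by that distance. A continuation set must keep track of a large share of these periods at once.

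Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:notation} collects notation and the results that we use. Section~\ref{sec:size} states the main theorem and proves the upper bound. Section~\ref{sec:lower} derives the lower bound from two lemmas, which are proved in the appendix. Section~\ref{sec:discussion} discusses the hypotheses and what remains open.

\section{Related Literature}\label{sec:lit}

\paragraph{Rationalizability and Strategic Types} ICR is due to \cite{DFM}. \cite{CTX} compute collections of ICR sets across types in order to study robust refinements. The closest work is \cite{GV}, whose Theorems 5.1 and 5.2 we make quantitative and effective. Two ideas in our upper bound are theirs: a recursion on the action sets observed at selected rounds, and the observation that the endpoints of the constant stretches determine a hierarchy (their Lemmas A.2 and A.5). We remove their limit coordinate and let the automaton guess the outcome of the recursion. \cite{GVdirect} use the same endpoints to obtain direct representations under a common prior. We know of no earlier general lower bound on the size of the automaton.

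\paragraph{Automata and Permutations} The lower bound borrows several standard tools. Computation with both existential and universal choices is the alternation of \cite{CKS}, who show that it can make finite automata doubly exponentially more succinct. Forcing a long cycle through many prime periods is familiar from unary automata \citep{chrobak}. The enumeration of permutations by nested rotations goes back to \cite{langdon}. Our contribution is to carry out such computations through iterated best replies, with two states of nature and almost no spare actions.

\section{Preliminaries and Notation}\label{sec:notation}

A game has a finite set of players $I$, a finite set of states of nature $K$, finite action sets $A_i$, and payoffs $u\colon A\times K\to\mathbb R^I$. We write $\Delta_X$ for the probability distributions on $X$ and $\mathcal B_i$ for the nonempty subsets of $A_i$. A \emph{selection} for $p\in\Delta_{K\times\mathcal B_{-i}}$ is a joint distribution of $(k,b_{-i},a_{-i})$ with marginal $p$ on $(k,b_{-i})$ and with $a_{-i}\in b_{-i}$ almost surely. The set $\BR_i(p)$ consists of the actions that maximize expected payoff under some selection.

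In a Harsanyi type space, $\ICR_i^0(t_i)=A_i$, and $\ICR_i^{r+1}(t_i)$ is obtained by applying $\BR_i$ to the belief of $t_i$ about $(k,\ICR^r_{-i}(t_{-i}))$. Let $\mathcal S_i$ be the set of all \emph{hierarchies} $s=(\ICR_i^r(t_i))_{r\geq0}$, over all types in all type spaces. We write $s_r$ for the set at round $r$ and $s^r=(s_0,\ldots,s_r)$ for the prefix of order $r$. The \emph{deletion time} of an action $a$ is
$$
\tau_a(s)\coloneqq\inf\{r:a\notin s_r\}\in\{1,2,\ldots\}\cup\{\infty\}.
$$

We use three facts from \citet[Lemmas 4.1, 4.3, 4.4 and Claim A.1]{GV}.
\begin{itemize}
\item[(F1)] If two beliefs can be coupled so that the state is the same and the opponents' action sets are nested, then their images under $\BR_i$ are nested in the same direction. Every hierarchy is decreasing, and $\mathcal S_i$ is countable.
\item[(F2)] For $p\in\Delta_{K\times\mathcal S_{-i}}$, let $p^r$ be the law of the state and the opponents' round-$r$ sets. The map $\beta_i(p)\coloneqq(A_i,\BR_i(p^0),\BR_i(p^1),\ldots)$ sends $\Delta_{K\times\mathcal S_{-i}}$ onto $\mathcal S_i$.
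\item[(F3)] A sequence belongs to $\mathcal S_i$ if each of its prefixes is a prefix of an element of $\mathcal S_i$.
\end{itemize}

An \emph{automaton} is a finite directed graph with an initial state and a label in $\mathcal B_i$ on each state. It \emph{generates} $\mathcal S_i$ if $\mathcal S_i$ is the set of label sequences of the infinite paths from the initial state. The \emph{continuation set} of a prefix $s^r$ of a hierarchy is
$$
\mathcal T_i(s^r)\coloneqq\{(\hat s_r,\hat s_{r+1},\ldots):\hat s\in\mathcal S_i,\ \hat s^r=s^r\},
$$
and $\Omega_i$ is the collection of all continuation sets.

\section{The Size of the Automaton}\label{sec:size}

Subsection \ref{sec:main} states the bounds. Subsection \ref{sec:upper} constructs an automaton that satisfies the upper bound.

\subsection{Main Result}\label{sec:main}

Fix $I$ and $K$, and consider all games with at most $n$ actions per player. Let $\Aut(n)$ be the least number such that, in each of these games, every $\mathcal S_i$ is generated by an automaton with at most that many states. Let $\Cont(n)$ be the largest value of $|\Omega_i|$ in these games.

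\begin{theorem}[Size of the STS automaton]\label{Main}
If $|I|\geq2$ and $|K|\geq2$, then, as $n\to\infty$,
$$
\log\log\Aut(n)=n\log n+O(n),
\qquad
\log\log\log\Cont(n)=n\log n+O(n).
$$
\end{theorem}

The theorem combines two explicit bounds.

\begin{theorem}[Upper bound]\label{Upper}
In every game with at most $n\geq2$ actions per player, each $\mathcal S_i$ is generated by an automaton with at most $2^{(|I|+1)(2n)^n}$ states. For rational payoffs, an algorithm computes this automaton from the game.
\end{theorem}

\begin{theorem}[Lower bound]\label{Lower}
Let $|I|\geq2$ and $|K|\geq2$. For every sufficiently large $n$, there are an integer $m\geq n-O(\sqrt n)$, action sets of size at most $n$, and a nonempty open set of payoffs on which
$$
|\Omega_1|\geq 2^{2^{m!/2}}.
$$
\end{theorem}

The next lemma, which is the usual subset construction, links the two bounds. In particular, every automaton for player 1 in the games of Theorem \ref{Lower} has at least $2^{m!/2}$ states.

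\begin{lemma}[Continuation sets and automata]\label{Subset}
If an automaton with $M$ states generates $\mathcal S_i$, then $|\Omega_i|\leq2^M$.
\end{lemma}

\begin{proof}
Consider the states reached from the initial state by a finite path labeled $s^r$. The set $\mathcal T_i(s^r)$ consists of the label sequences of the infinite paths that start in these states. It is therefore determined by a set of states.
\end{proof}

\paragraph{Proof of Theorem \ref{Main}.} The three preceding results give
\begin{equation}\label{Chain}
m!/2\;\leq\;\log\log\Cont(n)\;\leq\;\log\Aut(n)\;\leq\;(|I|+1)(2n)^n .
\end{equation}
Since $m!\geq n!\,n^{-O(\sqrt n)}$, both ends have logarithm $n\log n+O(n)$. \qed

\subsection{The Upper Bound}\label{sec:upper}

Let $\mathcal D_j^q$ be the set of weakly decreasing $q$-tuples in $\mathcal B_j$. Such a tuple is determined by the number of coordinates that contain each action, so $|\mathcal D_j^q|\leq(q+1)^n$. Let $\mathfrak R^q$ be the set of profiles $D=(D_j)_{j\in I}$ of nonempty subsets $D_j\subseteq\mathcal D_j^q$. Define
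$$
\Phi(D)_j\coloneqq\bigl\{(\BR_j(\mu^1),\ldots,\BR_j(\mu^q)):\mu\in\Delta_{K\times D_{-j}}\bigr\},
\qquad
\iota(D)_j\coloneqq\{A_j\}\times D_j,
$$
where $\mu^\ell$ is the law of the state and the opponents' $\ell$-th coordinates. By (F1), $\Phi$ maps $\mathfrak R^q$ to itself, while $\iota$ maps $\mathfrak R^q$ to $\mathfrak R^{q+1}$.

For a finite nonempty set of rounds $C$, let $R(C)_j\coloneqq\{(s_c)_{c\in C}:s\in\mathcal S_j\}$. A belief on $K\times\mathcal S_{-j}$ induces a belief on $K\times R(C)_{-j}$. Every belief on the latter set arises in this way, since we may choose one hierarchy for each tuple. Hence (F2) gives
\begin{equation}\label{Recursion}
R(C+1)=\Phi(R(C)),\qquad R(\{0\}\cup(C+1))=\iota\Phi(R(C)).
\end{equation}

This recursion runs from later rounds to earlier ones. The automaton guesses its outcome and then checks it one round at a time.

\paragraph{Proof of Theorem \ref{Upper}.}
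Consider the triples $(b,D,\epsilon)$ with $b=(b_1,\ldots,b_q)\in\mathcal D_i^q$, $D\in\mathfrak R^q$, and $\epsilon\in\{0,1\}$, for $1\leq q\leq2n-1$. The label of such a triple is $b_1$. Draw an edge from $(b,D,\epsilon)$ to $(b',D',\epsilon')$ in either of two cases:
\begin{itemize}
\item $\epsilon=0$, $b=b'$, and $D=\Phi(D')$;
\item $\epsilon=1$, $b=(b_1,b')$, $D=\iota\Phi(D')$, and either $b_1=b'_1$ or $\epsilon'=1$.
\end{itemize}
A triple is a \emph{source} if $b_1=A_i$ and $b\in D_i$. It is a \emph{target} if $q=1$, $\epsilon=1$, and $D_j=\{A_j\}$ for every $j$. We claim that the label sequences of paths from a source to a target are exactly the prefixes of hierarchies.

Given a prefix $s^r$, let $C$ contain $r$ and both $e$ and $e+1$ for every $e<r$ with $s_e\neq s_{e+1}$. Then $|C|\leq2n-1$. At round $e\leq r$, take
\begin{equation}\label{Triple}
b=(s_c)_{c\in C,\,c\geq e},\qquad D=R(\{c-e:c\in C,\ c\geq e\}),\qquad \epsilon=\mathbf 1_{e\in C}.
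\end{equation}
By \eqref{Recursion}, these triples form a path from a source to a target with labels $s^r$.

Conversely, take such a path, with labels $s_0,\ldots,s_r$, and let $C$ be the set of rounds at which $\epsilon=1$. Backward induction using \eqref{Recursion} shows that its triples are given by \eqref{Triple}. Since the first triple is a source, some $\hat s\in\mathcal S_i$ agrees with the labels on $C$. It also agrees with them at round zero. A label changes only between two adjacent rounds that both lie in $C$. The labels are therefore constant on every longer interval between successive elements of $C\cup\{0\}$. So is $\hat s$, because it is decreasing and has equal values at the endpoints. This proves the claim.

Delete the triples from which no target can be reached. Add an initial state labeled $A_i$, whose successors are those of all the sources. Every prefix of the label sequence of an infinite path is then a prefix of a hierarchy, so the sequence belongs to $\mathcal S_i$ by (F3). Conversely, every prefix of a given hierarchy labels a finite path, and K\"onig's lemma gives an infinite one. The number of states is at most
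$$
1+2(2n-1)(2n)^n\,2^{|I|(2n)^n}\leq2^{(|I|+1)(2n)^n}.
$$

Finally, the statement that a tuple belongs to $\Phi(D)_j$ is built from linear inequalities in $\mu$ and in finitely many selections, using Boolean operations and quantifiers. For rational payoffs, Fourier--Motzkin elimination decides it. All other steps are operations on a finite graph. \qed

\section{Games with Large Automata}\label{sec:lower}

We prove Theorem \ref{Lower} in three steps. Subsection \ref{sec:machines} defines a class of machines and shows that games simulate them. Subsection \ref{sec:program} gives a machine that tests divisibility by very large numbers. Subsection \ref{sec:count} counts the continuation sets of the resulting game.

\subsection{Drum Machines}\label{sec:machines}

A machine has two kinds of registers. A clock may be discarded only once it has run out, and a deadline must be discarded before it passes. In the game, these become lower and upper bounds on deletion times.

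\begin{definition}[Drum machine]\label{Machine}
A \emph{drum machine} of size $m=d(d+1)$, where $d\geq2$, has finitely many control states and instructions, three counters with values in $\mathbb Z_m$, and the following registers.
\begin{itemize}
\item The \emph{clock registers} are cells $1,\ldots,m$, a \emph{hand} $h$, and two markers $x_0,x_1$.
\item The \emph{deadline registers} are $y_0,y_1,y_2$.
\end{itemize}
A \emph{configuration} specifies the control state, the counters, and the registers. Each register is empty or holds an integer, and deadlines are nonnegative.

An \emph{effect} clears a prescribed subset of $\{h,x_0,x_1,y_0,y_1,y_2\}$, may then swap the hand with cell 1, adds constants to the counters, and sets the control state. Afterwards the drum turns: the content of cell $c$ moves to cell $c-1$, and that of cell 1 moves to cell $m$. Every stored integer then falls by one. The effect is \emph{allowed} if each cleared clock is at most $0$ and each uncleared deadline is at least $1$.

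An \emph{instruction} consists of a control state, a list of conditions of the form ``counter $=$ constant'' or ``counter $\neq$ constant'', and two effects, called its \emph{sides} $0$ and $1$. It is \emph{legal} at a configuration if the control state matches, the conditions hold, and both effects are allowed.
\end{definition}

An instruction \emph{forks} if its sides differ. A set of configurations is \emph{closed} if each member has a legal instruction whose two successors belong to the set. A configuration is \emph{viable} if it belongs to a closed set. Equivalently, a controller who chooses instructions can continue forever against an adversary who chooses sides. If steps are numbered from zero, a clock with initial value $v$ can be cleared only at steps $\geq v$, and a deadline with initial value $v$ must be cleared at a step $\leq v$.

Each of our machines has a distinguished \emph{first instruction}. It is the only instruction of its control state, and its conditions prescribe the values of all three counters. A configuration is \emph{initial} if it has this control state and these counter values and no register is empty. A family of machines, one of each size, is \emph{bounded} if the numbers of instructions and conditions are bounded independently of $m$.

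\begin{lemma}[Games simulate machines]\label{Simulation}
Let $|I|,|K|\geq2$, and fix a bounded family of machines. For the machine of size $m$, there are a positive integer $P=O(1)$, action sets of size at most $m+O(\sqrt m)$, and a nonempty open set of payoffs with the following property.

The set $A_1$ is the disjoint union of the registers and two further sets $A^\infty$ and $A^0$. Say that $s\in\mathcal S_1$ \emph{implements} an initial configuration if it never deletes an action of $A^\infty$ and, for each register $z$ with value $v$,
$$
\tau_z(s)>Pv\ \text{ if $z$ is a clock register},\qquad
\tau_z(s)\leq P(v+1)\ \text{ if $z$ is a deadline register}.
$$
Then, for every initial configuration $\xi$:
\begin{itemize}
\item[(i)] if some hierarchy implements $\xi$, then $\xi$ is viable;
\item[(ii)] if $\xi$ is viable, then some hierarchy implements $\xi$ and deletes every action of $A^0$ by round $P$.
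\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:simulation}. One step of the machine takes $P$ rounds, and the states of nature along a chain of types spell out the step. Cells $2,\ldots,m$ cost one action each. The rest of the machine costs $O(\sqrt m)$ actions.

\subsection{A Divisibility Test}\label{sec:program}

\begin{lemma}[Divisibility machine]\label{Program}
There is a bounded family of machines with the following property. For the machine of size $m$, there are an integer $N\geq m!$ and initial configurations $\xi(G,E)$, indexed by integers $1\leq G<2^N$ and $E\geq1$, such that, with $v_E\coloneqq(EN+1)m-1$:
\begin{itemize}
\item[(i)] $\xi(G,E)$ is viable if and only if $G+2$ divides $E$;
\item[(ii)] every register of $\xi(G,E)$ holds at least $v_E$, and $\xi(G,E+\lambda)$ is obtained by adding $\lambda Nm$ to every register;
\item[(iii)] replacing any one deadline of $\xi(G,E)$ by $v_E-1$ gives a configuration that is not viable.
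\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:program}. The number $G$ is encoded in the distance between the two markers, and $E$ in the time until the first marker runs out. By permuting its clocks, the machine can wait for exactly $N$ revolutions of the drum. This lets it verify a recurrence in which each term depends on the previous term and on the term $N$ places earlier. Such a recurrence can operate binary counters with $N$ digits.

\subsection{Counting Continuation Sets}\label{sec:count}

\paragraph{Proof of Theorem \ref{Lower}.}
Apply Lemma \ref{Simulation} to the family of Lemma \ref{Program}. Take the largest size $m$ for which the action sets have at most $n$ elements. Successive sizes differ by $O(\sqrt m)$, so $m\geq n-O(\sqrt n)$. Fix payoffs in the open set, and let $W\coloneqq|\Omega_1|$. This number is finite by Theorem \ref{Upper} and Lemma \ref{Subset}.

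Let $\mathcal P$ be the set of odd primes below $2^N$. Choose a common multiple $E$ of these primes so large that $Pv_E\geq P+W$. For each $p\in\mathcal P$, the configuration $\xi(p-2,E)$ is viable. Let $s(p)$ be a hierarchy that implements it and deletes $A^0$ by round $P$.

\smallskip\noindent\emph{A common prefix.}
No register is deleted in $s(p)$ by round $Pv_E$. For clock registers, this follows from Lemma \ref{Program}(ii). If a deadline register were deleted by that round, $s(p)$ would implement one of the configurations in Lemma \ref{Program}(iii), contrary to Lemma \ref{Simulation}(i). Thus
$$
s(p)_r=B\coloneqq A_1\setminus A^0\qquad\text{for }P\leq r\leq Pv_E.
$$
The earlier rounds are determined by the deletion times of $A^0$, for which there are at most $P^n$ possibilities. Hence there is a set $\mathcal P'\subseteq\mathcal P$ of at least $|\mathcal P|/P^n$ primes whose hierarchies agree through round $Pv_E$.

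\smallskip\noindent\emph{Inserting rounds.}
Two of their common prefixes of orders $P,\ldots,P+W$ have the same continuation set. Let their orders be $r$ and $r+\lambda$, with $1\leq\lambda\leq W$. Take any hierarchy that begins with the shorter prefix, and insert $\lambda$ copies of $B$ after round $r$. By the equality of the continuation sets, the result is a hierarchy, and it again begins with the shorter prefix.

Apply this operation $PNm$ times to $s(p)$, for $p\in\mathcal P'$. The deletion time of every register increases by $\lambda PNm$, so the result implements $\xi(p-2,E+\lambda)$. This configuration is therefore viable, and $p$ divides $E+\lambda$. It follows that every $p\in\mathcal P'$ divides $\lambda$, and
$$
W\geq\lambda\geq2^{|\mathcal P'|}.
$$

By Chebyshev's bound, there are at least $2^{N-1}/N$ primes up to $2^N$. Since $N\geq m!$ and $P=O(1)$, for large $n$ we obtain
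$$
|\mathcal P'|\geq\frac{2^{N-1}/N-1}{P^n}\geq2^{N/2}\geq2^{m!/2}. \eqno\qed
$$

\section{Discussion}\label{sec:discussion}

\paragraph{The Hypotheses} Neither hypothesis of Theorem \ref{Main} can be dropped. With one state of nature, all types of a player have the same hierarchy, and elimination ends within $|I|(n-1)$ rounds. With one player, every hierarchy is constant from round one. Adding a second state to a two-player game thus raises the worst-case number of continuation sets from linear to triply exponential. Further states do not change the leading term.

\paragraph{Scope} The lower bound is asymptotic, and its constants are large. It excludes a substantially smaller automaton for all finite games, or for generic ones. It leaves room for small automata in structured classes, such as supermodular games. The type spaces in the proof are not required to have a common prior.

\paragraph{Further Questions} We have not determined the $O(n)$ term in Theorem \ref{Main}. The two ends of \eqref{Chain} differ by a factor $(2e)^{n+o(n)}$. We also do not show that the dependence of the upper bound on the number of players is optimal.

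\appendix

\section{Proofs}

\subsection{Preliminaries}\label{app:prelim}

We first describe games in which bounds on deletion times pass from one player to the other. Players other than 1 and 2 have a single action and play no role. One state of nature is called $1$. All the others are treated alike and are referred to as state $0$.

Each of players 1 and 2 has an action $o$. Her other actions are called \emph{slots}, and each is a \emph{clock slot} or a \emph{deadline slot}. Player 1 has two distinguished clock slots $\bar e_0,\bar e_1$. For $k\in\{0,1\}$, let $f_k$ be a partial injection that sends each player's slots to the other player's slots of the same kind. Set $L\coloneqq32\max_i|A_i|$. The \emph{reference payoff} of action $a$ in state $k$ is given by the following table, whose last column always applies when $f_k(a)$ is undefined.
$$
\begin{array}{l|c|c}
\text{action }a&\text{opponent plays }f_k(a)&\text{otherwise}\\\hline
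o&&0\\
\text{clock slot other than }\bar e_0,\bar e_1&1&-L\\
\bar e_\sigma&3\text{ if }k=\sigma,\quad-1\text{ if }k\neq\sigma&-L\\
\text{deadline slot}&L&-1
\end{array}
$$
Our open set consists of all payoffs that differ from the reference payoffs by less than $1/4$ in every entry. Fix such payoffs. An action whose expected reference payoff is at least $1/2$ below that of another action is not a best reply to the selection in question. All payoffs computed below are reference payoffs.

Two observations will be used repeatedly. First, against $o$, action $o$ earns $0$ and every slot earns at most $-1$. By induction, $o$ is never deleted. Second, against $f_k(a)$ in state $k$, every action other than $a$ earns at most $0$, because $f_k$ is injective.

A \emph{requirement} is a pair $(a,v)$, where $a$ is a slot and $v$ is an integer. For a clock slot we also allow $v=\infty$, and we then call the requirement a \emph{token}. A hierarchy $s$ \emph{meets} $(a,v)$ if $\tau_a(s)\geq v$ in the case of a clock slot, and if $\tau_a(s)\leq v$ in the case of a deadline slot. A \emph{list} $\Theta$ is a set of requirements on distinct slots of one player. It is \emph{balanced} if it has tokens on both $\bar e_0$ and $\bar e_1$, and \emph{plain} if it mentions neither.

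State $k$ is \emph{admissible} for $\Theta$ if $v\geq1$ for every deadline requirement, and $v\leq1$ for every clock requirement $(a,v)$ with $f_k(a)$ undefined. In that case, define the opponent's list
$$
k\Theta\coloneqq\{(f_k(a),v-1):(a,v)\in\Theta,\ f_k(a)\text{ is defined}\}.
$$

\begin{lemma}[Passing requirements to the opponent]\label{Pass}
Suppose that a hierarchy meets every requirement of $\Theta$. Then some state $k$ is admissible for $\Theta$ and is such that a hierarchy of the opponent meets $k\Theta$. If $\Theta$ is balanced, this holds for both states.
\end{lemma}

\begin{proof}
By (F2), write the hierarchy as $s=\beta_i(p)$. Draw the state $k$ and the opponent's hierarchy $s'$ from $p$.

Let $(a,v)\in\Theta$ be a clock requirement with $v\geq2$, and let $1\leq r<v$. Let $q$ be the probability that $f_k(a)$ is undefined or does not belong to $s'_{r-1}$. Under every selection at round $r$, action $a$ earns at most $3-Lq$, while $o$ earns $0$. Since $a\in s_r$, we have $q<7/(2L)$. Take $r=v-1$, or let $r\to\infty$ if $v=\infty$. Outside an event of probability at most $7/(2L)$, the slot $f_k(a)$ is defined and $\tau_{f_k(a)}(s')\geq v-1$. Clock requirements with $v\leq1$ impose no condition on $(k,s')$.

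Let $(a,v)\in\Theta$ be a deadline requirement. Then $v\geq\tau_a(s)\geq1$. Let $q$ be the probability that $f_k(a)$ is defined and belongs to $s'_{v-1}$. Select $f_k(a)$ on this event and $o$ otherwise. Action $a$ earns at least $Lq-1$, and every other action earns at most $0$. Since $a\notin s_v$, we have $q<3/(2L)$. Outside this event, $f_k(a)$ is undefined or $\tau_{f_k(a)}(s')\leq v-1$.

There are at most $L/32$ requirements. With probability greater than $7/8$, therefore, $k$ is admissible and $s'$ meets $k\Theta$. If $\Theta$ is balanced, then $\bar e_\sigma\in s_1$. This action earns at most $4p(k=\sigma)-1$, so $p(k=\sigma)>1/8$ for both values of $\sigma$. Each state thus occurs with positive probability within the preceding event.
\end{proof}

\begin{lemma}[Constructing types]\label{Construct}
Consider a countable type space in which each type of players 1 and 2 carries a plain or balanced list. A type with a plain list $\Theta$ is certain of an admissible state $k$ and of an opponent type carrying $k\Theta$. For a type with a balanced list $\Theta$, both states are admissible, and she assigns probability $1/2$ to each state $k$, together with an opponent type carrying $k\Theta$. Then the hierarchy of every type meets her list. Moreover, for every slot $a$ and type $t$,
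\begin{equation}\label{Delete}
\tau_a(t)\leq1+\max_{(k,t')}\tau_{f_k(a)}(t'),
\end{equation}
where the maximum is over the support of her belief and a term is $0$ if $f_k(a)$ is undefined.
\end{lemma}

\begin{proof}
Suppose that the right side of \eqref{Delete} is finite. At that round, no selection can use $f_k(a)$. Action $a$ then earns at most $-1$ and is beaten by $o$. This proves \eqref{Delete}. The deadline requirements $(a,v)$ follow from it by induction on $v\geq1$.

For a clock requirement $(a,v)$, we show by induction on $r$ that $a$ survives round $r$ whenever $r<v$. Round zero is immediate. If $1\leq r<v$, admissibility and the induction hypothesis show that $f_k(a)$ is defined and survives round $r-1$ at every point of the support. Selecting it gives $a$ an expected payoff of $1$. For $a=\bar e_\sigma$, this is the average of $3$ and $-1$. Every other action earns at most $0$, so $a$ survives round $r$.
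\end{proof}

\subsection{Simulation of Drum Machines}\label{app:simulation}

We now choose the slots and the maps $f_0,f_1$ for a machine of size $m=d(d+1)$.

\paragraph{Places and moves.} Let $Z$ consist of the following \emph{places}:
\begin{itemize}
\item all registers except cells $2,\ldots,m$;
\item one place for each instruction;
\item for each counter, two rings of places $\mathbb Z_d$ and $\mathbb Z_{d+1}$;
\item three flags $g_*,g_0,g_1$ and two further places $e_0,e_1$.
\end{itemize}
Thus $|Z|=O(\sqrt m)$. By the Chinese remainder theorem, the value of a counter is determined by its residues on its two rings.

A \emph{move} consists of an instruction $\eta$, a side $\sigma$, an instruction $\eta'$ of the control state to which this side leads, and a choice of ring for each ``$\neq$'' condition of $\eta$. It defines a partial injection of $Z$ as follows.
\begin{itemize}
\item It sends $\eta$ to $\eta'$ and $g_\sigma$ to $g_*$. It is undefined on all other instructions and flags.
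\item It rotates the rings by the increments of the effect, but is undefined on the ring places excluded by a condition. The condition ``counter $=c$'' excludes all places of both rings except the residues of $c$. The condition ``counter $\neq c$'' excludes the residue of $c$ on the chosen ring.
\item It is undefined on the cleared registers, performs the swap if there is one, and fixes the other registers and $e_0,e_1$.
\end{itemize}
List the moves as $\mu_1,\ldots,\mu_M$, and set $P\coloneqq2M+2$. Since the family is bounded, $P=O(1)$.

\paragraph{Slots.} There is a slot $(z,\rho)$ for each $z\in Z$ and each \emph{phase} $\rho\in\{0,\ldots,P-1\}$. It belongs to player 1 if $\rho$ is even and to player 2 if $\rho$ is odd. In addition, each player has one slot for each of the cells $2,\ldots,m$. The deadline slots are those with $z\in\{y_0,y_1,y_2\}$, and $\bar e_\sigma\coloneqq(e_\sigma,0)$. Each player has $m+O(\sqrt m)$ actions.

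Set $f_k(z,\rho)\coloneqq(z',\rho+1\bmod P)$, where $z\mapsto z'$ is the following map.
\begin{itemize}
\item At phase $0$, it sends $g_*$ to $g_k$, is undefined on $g_0$ and $g_1$, and fixes the other places.
\item At phase $2q$, for $1\leq q\leq M$, it is the identity if $k=0$ and $\mu_q$ if $k=1$.
\item At an odd phase other than $P-1$, it is the identity if $k=0$ and is nowhere defined if $k=1$.
\item At phase $P-1$, it is nowhere defined if $k=0$. If $k=1$, it is undefined on $g_0$ and $g_1$ and fixes the other places.
\end{itemize}
There is one exception: $f_1$ sends $(\text{cell }1,P-1)$ to player 1's cell $m$. On cells $2,\ldots,m$, the maps keep the cell number, except that $f_1$ sends player 2's cell $c$ to player 1's cell $c-1$. Here player 1's cell 1 means the slot $(\text{cell }1,0)$. Both $f_0$ and $f_1$ are partial injections and preserve the kind of a slot.

\paragraph{Lists.} Identify each place with its slot at phase $0$, and cells $2,\ldots,m$ with player 1's slots. Let $\xi$ be a configuration and $\eta$ an instruction of its control state. The balanced list $\Theta(\xi,\eta)$ has tokens on $\eta$, $g_*$, $e_0$, $e_1$, and the six ring places that encode the counters. For each nonempty register $z$ with value $v$, it also contains $(z,Pv+1)$ if $z$ is a clock register and $(z,P(v+1))$ if $z$ is a deadline register.

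A word $k_0\ldots k_{P-1}$ of states is \emph{admissible} for a list if each letter is admissible for the list produced by the preceding letters.

\begin{lemma}[One step]\label{Step}
A word is admissible for $\Theta(\xi,\eta)$ if and only if:
\begin{itemize}
\item[(a)] $k_{P-1}=1$, $k_\rho=0$ for every other odd $\rho$, and $k_{2q}=1$ for exactly one $q\in\{1,\ldots,M\}$;
\item[(b)] $\mu_q$ is a move for instruction $\eta$ and side $k_0$, and the counters satisfy the conditions of $\eta$, each ``$\neq$'' condition holding on the chosen ring;
\item[(c)] every clock cleared by this side is at most $0$.
\end{itemize}
The word then produces $\Theta(\xi',\eta')$, where $\xi'$ results from the effect and $\eta'$ is the next instruction specified by $\mu_q$. In this statement, $\xi'$ is permitted to contain deadlines equal to $-1$.
\end{lemma}

\begin{proof}
A letter is not admissible if its map is undefined at a token. This forces the letters at odd phases. At phase $0$, the flag token moves to $g_{k_0}$, and it must leave that place before phase $P-1$. Only a move for side $k_0$ can remove it. Such a move sends it to $g_*$, where no move is defined. This gives (a) and the side in (b). The instruction and ring tokens give the rest of (b).

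Deadline requirements never prevent admissibility, since $P(v+1)-\rho\geq1$ for $v\geq0$ and $\rho<P$. The map is undefined at a clock register only if the move clears it. At that phase, the requirement has value $Pv+1-2q$, which is at most $1$ exactly when $v\leq0$. This gives (c), and there are no other constraints. Finally, $\mu_q$ performs the effect, the last letter turns the drum, and the value of every finite requirement falls by $P$.
\end{proof}

\paragraph{Proof of Lemma \ref{Simulation}.}
Let $\eta_0$ be the first instruction. The tokens of $\Theta(\xi,\eta_0)$ are the same for all initial configurations $\xi$. Let $A^\infty$ consist of their slots and $o$. Let $A^0$ consist of the actions of player 1 that are neither registers nor in $A^\infty$. A hierarchy implements $\xi$ exactly when it meets $\Theta(\xi,\eta_0)$.

\smallskip\noindent\emph{Part (i).}
Let $V$ be the set of configurations $\xi$ such that some hierarchy meets $\Theta(\xi,\eta)$ for some instruction $\eta$ of the control state of $\xi$. Fix such a pair and a side $\sigma$. Applying Lemma \ref{Pass} $P$ times gives an admissible word with $k_0=\sigma$ whose final list is met by a hierarchy. By Lemma \ref{Step}, the conditions of $\eta$ hold, the cleared clocks are at most $0$, and the final list is $\Theta(\xi',\eta')$. An uncleared deadline of value $v$ appears in this list with value $Pv$. Deletion times are positive, so $v\geq1$. The effect is therefore allowed, and $\xi'\in V$. Since this holds for both sides, $V$ is closed.

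\smallskip\noindent\emph{Part (ii).}
For every viable $\xi$, fix a legal instruction $\eta(\xi)$ with viable successors. For each side, with successor $\xi'$, choose a move whose next instruction is $\eta(\xi')$ and whose rings witness the ``$\neq$'' conditions. Lemma \ref{Step} gives an admissible word that turns $\Theta(\xi,\eta(\xi))$ into $\Theta(\xi',\eta(\xi'))$. Introduce one type for each viable configuration, and one for each intermediate stage of each of its two words. The intermediate lists are plain. Lemma \ref{Construct} therefore applies, and the type of a viable initial configuration implements it.

It remains to show that this type deletes $A^0$ by round $P$. By \eqref{Delete}, it is enough that the image of each slot of $A^0$ become undefined along both of her words. A slot of even phase $\rho>0$ whose image remains defined reaches phase $P-1$ after $P-1-\rho$ letters. This number is odd and smaller than $P-1$, so the next letter is $0$ and the image becomes undefined. The remaining slots of $A^0$ have phase $0$. They are the flags $g_0,g_1$, the instructions other than $\eta_0$, and the ring places without a token. The first letter is undefined on $g_0$ and $g_1$. The move is undefined on the others, because $\eta_0$ prescribes the values of all counters. \qed

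\subsection{The Divisibility Machine}\label{app:program}

We first define a schedule of permutations, which determines $N$, and a recurrence with delay $N$. We then program the machine to verify the recurrence.

\paragraph{The schedule.} Place clocks numbered $0,\ldots,m$ in positions $0,\ldots,m$. Clock $c$ is \emph{at home} when it is in position $c$. A \emph{rotation at level $j$}, for $1\leq j\leq m-1$, moves the contents of the positions along the cycle $0\to1\to\cdots\to j\to0$. It is a \emph{carry} if it leaves clock $j$ at home.

The schedule begins with all clocks at home and with a rotation at level $m-1$. A carry at level $j>1$ is followed by a rotation at level $j-1$. Every other rotation is followed by a \emph{reset}, which returns the level to $m-1$. The reset after a carry at level $1$ ends the schedule. Every other reset is followed by a rotation at level $m-1$.

\begin{lemma}[Length of the schedule]\label{Schedule}
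The schedule contains exactly $m!$ rotations at level $m-1$ and ends with all clocks at home. At each rotation at level $j$, positions $0,\ldots,j$ hold clocks $0,\ldots,j$ in some order.
\end{lemma}

\begin{proof}
We prove the following statement by downward induction on $j$. Start at level $m-1$ from any arrangement with clocks $j,\ldots,m$ at home. Then the first carry at level $j$ occurs after exactly $m!/j!$ rotations at level $m-1$ and restores the arrangement. Until then, all clocks above the current level are at home at every rotation.

For $j=m-1$, clock $m-1$ first returns home after $m$ rotations, which restore the arrangement. Suppose that the statement holds for $j+1$. Each rotation at level $j$ is then preceded by a stretch that contains $m!/(j+1)!$ rotations at level $m-1$ and has no net effect. Rotations at level $j$ leave clocks $j+1,\ldots,m$ at home. Clock $j$ first returns home after $j+1$ of them, which restore the arrangement. This completes the induction, and $j=1$ gives the lemma.
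\end{proof}

Let $N-1$ be the total number of rotations and resets in the schedule. Then $N\geq m!$, and $N$ depends only on $m$.

\paragraph{The recurrence.} Let $\Gamma$ consist of a blank symbol $\square$ and all $32$ tuples of bits $(\mathsf{first},\mathsf{load},\mathsf x,\mathsf y,\mathsf{out})$. Every bit of the blank is read as $0$. For each \emph{mode} $\phi\in\{\mathrm{count},\mathrm{cycle}\}$ and all $\alpha,\gamma\in\Gamma$, define a nonblank symbol $F_\phi(\alpha,\gamma)$ as follows. Its bit $\mathsf{first}$ is $1$ exactly when $\alpha=\square$ or $\mathsf{first}(\gamma)=1$. Put $c=1$ if $\mathsf{first}=1$, and $c=\mathsf{out}(\alpha)$ otherwise. Let $\oplus$ denote addition modulo two.
\begin{itemize}
\item In count mode, $\mathsf{load}=0$, $\mathsf x=\mathsf y=\mathsf y(\gamma)\oplus c$, and $\mathsf{out}=\mathsf y(\gamma)c$.
\item In cycle mode, $\mathsf y=\mathsf y(\gamma)$. The bit $\mathsf{load}$ equals $\mathsf{out}(\alpha)$ if $\mathsf{first}=1$, and $\mathsf{load}(\alpha)$ otherwise. If $\mathsf{load}=1$, then $\mathsf x=\mathsf y(\gamma)$ and $\mathsf{out}=0$. If $\mathsf{load}=0$, then $\mathsf x=\mathsf x(\gamma)\oplus c$ and $\mathsf{out}=(1-\mathsf x(\gamma))c$.
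\end{itemize}
Fix $1\leq G<2^N$ and $E\geq1$, and set $T\coloneqq(G+E)N$. Let $w_t=\square$ for $t\leq0$, and
\begin{equation}\label{Rec}
w_t\coloneqq
\begin{cases}
F_{\mathrm{count}}(w_{t-1},w_{t-N}),&1\leq t\leq GN,\\
F_{\mathrm{cycle}}(w_{t-1},w_{t-N}),&t>GN.
\end{cases}
\end{equation}

\begin{lemma}[The recurrence tests divisibility]\label{Divide}
We have $\mathsf{load}(w_T)=1$ if and only if $G+2$ divides $E$.
\end{lemma}

\begin{proof}
Cut $w_1,w_2,\ldots$ into rows of length $N$. The bit $\mathsf{first}$ marks the first symbol of each row. Read the bits $\mathsf x$ and $\mathsf y$ of a row as binary numbers $X$ and $Y$, with the least significant digit first.

A row in count mode adds one to $Y$ and sets $X=Y$. After $G$ rows, $X=Y=G$, and the last bit $\mathsf{out}$ is $0$ because $G<2^N$. A row in cycle mode preserves $Y$. If the preceding row ends with $\mathsf{out}=1$, the row has $\mathsf{load}=1$ throughout, sets $X=Y$, and ends with $\mathsf{out}=0$. Otherwise it has $\mathsf{load}=0$ throughout, subtracts one from $X$ modulo $2^N$, and ends with $\mathsf{out}=1$ exactly when $X$ was $0$. Thus $G+1$ subtracting rows are followed by one loading row, and this pattern repeats. The symbol $w_T$ lies in the $E$-th row of cycle mode.
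\end{proof}

\paragraph{The initial configuration.} Group the steps of the machine into \emph{revolutions} of $m$ steps, and number the revolutions backward, starting from $T+1$. With steps counted from zero, the last step of revolution $t$ is
$$
S(t)\coloneqq(T+2-t)m-1.
$$
Position $0$ is the hand. For $1\leq c\leq m$, position $c$ is the part of the drum that occupies cell 1 at the $c$-th step of each revolution. In $\xi(G,E)$, all clocks are at home, and the values are
$$
x_1=y_1=S(GN+1)=v_E,\qquad x_0=y_0=S(1),\qquad y_2=S(1)+m,
$$
$$
\text{clock }c=S(1)+m-c\qquad(0\leq c\leq m).
$$
These values satisfy Lemma \ref{Program}(ii). The three counters hold the index $l\in\{1,\ldots,m\}$ of the current step within its revolution, the level $j$, and $l-j$. Initially $l=1$ and $j=m-1$.

\paragraph{The program.} There are three auxiliary routines, none of which forks.
\begin{itemize}
\item \emph{Idle} runs forever and clears nothing. It is viable exactly when no deadline remains.
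\item \emph{Guard} waits for any number of steps, then clears $x_1,y_0,y_1,y_2$ together and enters Idle.
\item \emph{Test} is entered by an effect that clears $y_0$ and $y_1$, does not swap, and leaves $j$ unchanged. It waits for any number of steps and then clears the hand. Exactly $j$ steps later, which it measures by counting $j$ down, it clears $y_2$ and enters Idle.
\end{itemize}

The first instruction enters Guard on side 1 and the \emph{main routine} on side 0. The control state of the main routine stores a mode, initially cycle, a \emph{pending symbol} in $\Gamma$, the task of the current revolution, and a bounded number of further bits. During revolution $T+1$, it chooses any pending symbol with $\mathsf{load}=1$, and its next task is Claim. Each later revolution performs one of three tasks.
\begin{itemize}
\item \emph{Claim.} At the first step, choose $(\alpha,\gamma)$ such that $F_\phi(\alpha,\gamma)$ is the pending symbol, where $\phi$ is the current mode, and fork. On side 0, the pending symbol becomes $\alpha$ and the next task is Claim. On side 1, it becomes $\gamma$ and the next task is Rotate.
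\item \emph{Rotate.} Swap at steps $l=1,\ldots,j$. At exactly one freely chosen step of the revolution, fork: side 1 enters Test, and side 0 continues. \emph{Declare a carry} if this step is $l=j$. If a carry is declared and $j>1$, lower $j$ by one at the last step and take Rotate as the next task. Otherwise the next task is Reset.
\item \emph{Reset.} Raise $j$ by one at each step until it equals $m-1$. The next task is Claim if the preceding revolution declared a carry at level $1$, and Rotate otherwise.
\end{itemize}
At the last step of a revolution, the main routine may add one of two operations to its effect. If that step launches a Test, the operation is added on side 0 only.
\begin{itemize}
\item \emph{Switch}, available in cycle mode, clears $x_1$ and $y_1$ and sets the mode to count.
\item \emph{Halt}, available when the pending symbol is $\square$, clears $x_0,y_0,y_2$ and enters Idle.
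\end{itemize}
The program compares $l$, $j$, and $l-j$ with a bounded number of constants and uses a bounded number of control states. It therefore defines a bounded family.

\paragraph{Proof of Lemma \ref{Program}.}
Part (ii) was noted above.

\smallskip\noindent\emph{The guard.}
In $\xi(G,E)$, Guard can clear its registers at step $v_E$ and is therefore viable. If a deadline is replaced by $v_E-1$, it must be cleared before $x_1$ can be, and Guard is not viable. This proves (iii).

\smallskip\noindent\emph{The markers.}
The main routine clears $x_1$ and $y_1$ only together, and their values are equal. To remain viable, it must therefore switch at the end of revolution $GN+1$, and it cannot switch earlier. Similarly, it must halt at the end of revolution $1$, and it cannot halt earlier. Thus revolution $t$ is in cycle mode exactly when $t>GN$. The final Halt is possible exactly when the pending symbol is blank, and it leaves no deadline.

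\smallskip\noindent\emph{The tests.}
A Test is launched no later than step $S(1)$. Suppose that the hand then holds clock $c$. The hand can be cleared only at steps $\geq S(1)+m-c$. To respect $y_2$, it must be cleared at a step $\leq S(1)+m-j$. The latter step comes after the launch, since $j\leq m-1$. Hence the Test is viable if and only if $c\geq j$.

The swaps of Rotate perform a rotation at level $j$. At the start of step $l\leq j$, the hand holds the clock that ends in position $l$. At the start of every later step, of which there is at least one, it holds the clock that ends in position $0$. Suppose that the schedule has been followed so far. By Lemma \ref{Schedule}, these are the clocks $0,\ldots,j$, and only clock $j$ passes the Test. A viable Test can therefore always be launched, and any viable Test declares a carry exactly when the rotation is a carry.

It follows that, after side 1 of a Claim in revolution $t$, the controller can follow the schedule and cannot depart from it. The pending symbol is unchanged meanwhile. If $t>N$, the next Claim takes place in revolution $t-N$, with all clocks at home and $j=m-1$. If $t\leq N$, the end of revolution $1$ comes first.

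\smallskip\noindent\emph{The claims.}
Consider the start of a Claim in revolution $t\in\{1,\ldots,T\}$, with all clocks at home, $j=m-1$, and the mode and markers as just described. We show by induction on $t$ that this configuration is viable if and only if its pending symbol is $w_t$.

Suppose that the controller chooses $(\alpha,\gamma)$. Side 0 is viable exactly when $\alpha=w_{t-1}$. This is the induction hypothesis if $t>1$ and the condition for halting if $t=1$. Side 1 is viable exactly when $\gamma=w_{t-N}$. This is the induction hypothesis if $t>N$ and the condition for halting if $t\leq N$. The configuration is therefore viable exactly when its pending symbol is $F_\phi(w_{t-1},w_{t-N})$, which equals $w_t$ by \eqref{Rec}.

The main routine begins its first Claim in revolution $T$, with a freely chosen symbol that has $\mathsf{load}=1$. Hence $\xi(G,E)$ is viable if and only if $\mathsf{load}(w_T)=1$. Lemma \ref{Divide} gives (i). \qed

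\end{document}
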